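\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A monotone angle for the axisymmetric Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Preston and Sarria showed that if the vorticity of an axisymmetric Euler flow fails to be integrable in time at a fixed point on the axis, then $\limsup_{t\to T}(T-t)^2P_{rr}\ge\frac14$ there. We prove this by differentiating one angle. Below the critical pressure the angle stays in $(0,\pi)$ and decreases at a rate of at least half the vorticity, so the time integral of the vorticity is less than $2\pi$. The argument needs no oscillation theory and no reflection symmetry. We also give a short common proof of their two sufficient conditions for blowup.
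\end{abstract}

\maketitle

\section{Introduction}

By the criterion of Beale-Kato-Majda~\cite{BKM}, a smooth ideal fluid can develop a singularity only if its maximum vorticity fails to be integrable in time. For axisymmetric flow with swirl, a singularity on the wall of a cylinder was found numerically by Luo-Hou~\cite{luohou} and established with computer assistance by Chen-Hou~\cite{chenhou}. The recent preprints of Shao-Wei-Zhang~\cite{SWZ} and Bang-Cheskidov-Hou~\cite{BCH} construct interior singularities away from the axis. Our subject is the axis itself, and what the pressure must do if the vorticity is to blow up there.

Let $M=D\times S^1$, where $D$ is the closed unit disc and $S^1=\mathbb{R}/2\pi\mathbb{Z}$. We consider the Euler equation
\begin{equation}\label{euler}
U_t+U\cdot\nabla U=-\nabla P,\qquad \diver U=0,\qquad \langle U,e_r\rangle_{r=1}=0,
\end{equation}
where $U=ae_r+be_\theta+ce_z$ and the functions $a,b,c,P$ depend only on $(t,r,z)$. The vorticity is $\omega=\curl U$, and the initial components are $a_0,b_0,c_0$. Solutions are classical: $U$, $\nabla U$, $\nabla P$ and $\nabla^2P$ are continuous on $[0,T)\times M$. This includes the $H^s$ solutions of Ebin-Marsden~\cite{ebinmarsden} for all $s>5/2$. Our aim is a simple proof of the following result of Preston and Sarria~\cite[Theorem 1.1]{PS}.

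\begin{theorem}\label{main}
Let $a_0$ and $b_0$ be even in $z$ and let $c_0$ be odd in $z$. Then the fluid particle at the origin does not move. If $T<\infty$ and $\int_0^T\lvert\omega(t,\mathbf 0)\rvert\,dt=\infty$, then
$$\limsup_{t\to T}\,(T-t)^2P_{rr}(t,\mathbf 0)\ge\tfrac14 .$$
\end{theorem}

The proof in \cite{PS} uses conservation of angular momentum to derive an Ermakov-Pinney equation for the radial stretching. Following Eliezer-Gray~\cite{eliezergray}, it lifts that equation to a planar oscillator and converts the winding of the oscillator into infinitely many zeroes of a linear equation. It then passes to logarithmic time and applies Sturm comparison. We replace these steps by the single identity \eqref{angle} below. The identity also gives an explicit bound, valid for every particle on the axis and with no parity assumption.

\begin{theorem}\label{twopi}
Let $T<\infty$, and let $X(t)$ be a particle trajectory on the axis. If
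$$P_{rr}\big(t,X(t)\big)\le\frac{1}{4(T-t)^2}\quad\text{for all } t\in[t_0,T),$$
then $\int_{t_0}^T\lvert\omega(t,X(t))\rvert\,dt<2\pi$.
\end{theorem}

In particular, under the hypotheses of Theorem \ref{main}, the quantity $(T-t)^2P_{rr}(t,\mathbf 0)$ is strictly larger than $\frac14$ at times arbitrarily close to $T$. Theorem \ref{twopi} is local, so it holds on $\mathbb{R}^3$ as well, where explicit solutions show that neither $\frac14$ nor $2\pi$ can be improved.

The ingredients are classical. Chae~\cite{chae} derived the equations for the strain and vorticity on the axis. When $P_{rr}=0$ he solved them as one complex Riccati equation, following Constantin-Lax-Majda~\cite{CLM}. The constant $\frac14$ is that of Kneser's oscillation criterion~\cite{kneser}, and the use of an angle in place of counting zeroes goes back to Pr\"ufer~\cite{prufer}. Our contribution is to observe that the velocity gradient, shifted by $\frac{1}{2(T-t)}$, already has a monotone argument which controls the Beale-Kato-Majda integral. For general flows, Chae-Constantin~\cite{CC1,CC2} exclude blowup under other bounds of order $(T-t)^{-2}$ on the pressure Hessian. On the axis their one-sided conditions involve $P_{zz}$ rather than $P_{rr}$.

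Preston and Sarria also give two sufficient conditions for blowup \cite[Theorems 1.2 and 1.3]{PS}. Both are contained in the next statement, which is independent of the two above.

\begin{theorem}\label{sufficient}
Let $a_0$ be even, $c_0$ odd, and $b_0$ either even or odd in $z$. Put $\mathfrak b=b_0(1,0)$ and $m=-2\mathfrak b\big(\mathfrak b+\partial_rb_0(1,0)\big)$, and let $k>0$. The solution ends in finite time if either of the following holds for as long as it exists:
\begin{itemize}
\item $k\big(k+a_r(0,1,0)\big)<m$ and $P_{rr}(t,1,0)+3\mathfrak b^2\ge-k^2$;
\item $c_z(0,r_0,0)<-k$ and $P_{zz}(t,r_0,0)\ge-k^2$, where $r_0=0$ or $r_0=1$.
\end{itemize}
\end{theorem}

In their Theorem 1.2, whose proof uses the same symmetry, one has $k(k+a_r(0,1,0))=m\ln2$ with $m>0$. Both alternatives there thus fall under our first case. Their Theorem 1.3, in which $P_{zz}$ is increasing, falls under the second case with $k^2=-P_{zz}(0,r_0,0)$. We do not treat the results of \cite{PS} on conjugate points and curvature.

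The paper is arranged as follows. Section \ref{background} derives the equation on the axis. Section \ref{criteria} proves Theorems \ref{twopi} and \ref{main}, discusses the constants, and then proves Theorem \ref{sufficient}. Section \ref{outlook} indicates the limits of the method.

\section{Background}\label{background}

Let $\eta$ be the Lagrangian flow, so that $\eta_t=U(t,\eta)$ and $\eta_{tt}=-\nabla P(t,\eta)$. Along a trajectory write $A=\nabla U$, $H=\nabla^2P$ and $J=D\eta$. Differentiating the two equations in space gives $J'=AJ$ and $(AJ)'=-HJ$. Since $J$ is invertible, $A$ is $C^1$ in time and satisfies the familiar equation
\begin{equation}\label{matrix}
A'+A^2=-H.
\end{equation}
By axisymmetry $U$ is vertical on the axis, so a particle that starts on the axis stays there. For such a particle \eqref{matrix} yields a scalar equation, which is Chae's system~\cite{chae} in complex form.

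\begin{proposition}\label{riccatiprop}
Along a trajectory on the axis, $\zeta=a_r+ib_r$ satisfies
\begin{equation}\label{riccati}
\zeta'+\zeta^2=-P_{rr},\qquad \lvert\omega\rvert=2\lvert\im\zeta\rvert .
\end{equation}
\end{proposition}

\begin{proof}
On the axis, $A$ and $H$ commute with the rotations about $e_z$. Hence each preserves the vertical line and the horizontal plane $\mathbb{C}$, and acts on $\mathbb{C}$ as multiplication by a complex number. On the half-plane $\theta=0$ the horizontal parts of $U$ and $\nabla P$ are $a+ib$ and $P_r$, so these numbers are $\zeta$ and $P_{rr}$. The first equation is now the horizontal block of \eqref{matrix}, and the antisymmetric part of $A$ gives $\omega=2b_re_z$.
\end{proof}

\section{Blowup criteria}\label{criteria}

\subsection{The angle on the axis}\mbox{}

\medskip\noindent
\textbf{Proof of Theorem \ref{twopi}.}
The imaginary part of \eqref{riccati} is the linear equation $(\im\zeta)'=-2a_r\im\zeta$, so $\im\zeta$ vanishes either always or never. In the first case there is nothing to prove. In the second, replacing $\zeta$ by $\bar\zeta$ if necessary, we may assume that $\im\zeta=\frac12\lvert\omega\rvert>0$. On $[t_0,T)$ put
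$$q=\zeta+\frac{1}{2(T-t)},\qquad G=\frac{1}{4(T-t)^2}-P_{rr}\ge0 .$$
Then \eqref{riccati} reads $q'=-q^2+q/(T-t)+G$. Since $q$ lies in the upper half-plane, $\phi=\arg q$ takes values in $(0,\pi)$, and
\begin{equation}\label{angle}
\phi'=\im\frac{q'}{q}=-\Big(1+\frac{G}{\lvert q\rvert^2}\Big)\im q\le-\tfrac12\lvert\omega\rvert .
\end{equation}
Therefore $\int_{t_0}^T\lvert\omega\rvert\,dt\le2\phi(t_0)<2\pi$.\hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem \ref{main}.}
The equation and the data are invariant under the reflection $z\mapsto-z$, so by uniqueness $c$ remains odd in $z$. Thus $U(t,\mathbf 0)=0$, and $X(t)\equiv\mathbf 0$ is a trajectory. If the upper limit were less than $\frac14$, Theorem \ref{twopi} would apply on some interval $[t_0,T)$. Since $\omega(t,\mathbf 0)$ is continuous on $[0,t_0]$, its integral over $[0,T)$ would be finite.\hfill$\square$

\medskip
This completes the proof of the main theorem. To see where the shift comes from, let $h\in\mathbb{C}$ be the horizontal block of $D\eta$. It satisfies $h'=\zeta h$ and $h''=-P_{rr}h$, and is the planar oscillator used in \cite{PS}. The function $q$ is the logarithmic derivative of $h/\sqrt{T-t}$, and $\sqrt{T-t}$ solves the oscillator equation at exactly the critical pressure.

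\subsection{The constants}

Let $\zeta(t)=\lambda(t)+i\Omega(t)$ be any smooth function for which $F=-\zeta'-\zeta^2$ is real. With coordinates $(w,z)\in\mathbb{C}\times\mathbb{R}$, direct substitution shows that
$$U=(\zeta w,\,-2\lambda z),\qquad P=\tfrac12F\lvert w\rvert^2+(\lambda'-2\lambda^2)z^2$$
solves the Euler equation on $\mathbb{R}^3$. It has infinite energy, the parities of Theorem \ref{main}, and $P_{rr}=F$.

The choice $\zeta=(-\frac12+i\kappa)/(T-t)$ with $\kappa>0$ gives
\begin{equation}\label{example}
(T-t)^2P_{rr}=\tfrac14+\kappa^2,\qquad \lvert\omega\rvert=\frac{2\kappa}{T-t}.
\end{equation}
Since $\kappa$ may be arbitrarily small, no local argument can raise the constant $\frac14$. The choice $\zeta=(t-\frac T2-i\varepsilon)^{-1}$ gives $P_{rr}=0$ and $\int_0^T\lvert\omega\rvert\,dt=4\arctan\frac{T}{2\varepsilon}$, which tends to $2\pi$ as $\varepsilon\searrow0$.

A complex shift shows that, for a given pressure bound, \eqref{example} is the fastest possible accumulation of vorticity up to an additive constant.

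\begin{proposition}
Let $\kappa\ge0$. If $(T-t)^2P_{rr}\le\frac14+\kappa^2$ on $[t_0,T)$ along a trajectory on the axis, then
$$\int_{t_0}^{t_1}\lvert\omega\rvert\,dt<2\pi+2\kappa\ln\frac{T-t_0}{T-t_1}\qquad\text{for all } t_1\in[t_0,T).$$
\end{proposition}

\begin{proof}
As before we may assume $\im\zeta>0$. Put $\mu=(\frac12+i\kappa)/(T-t)$ and $q=\zeta+\mu$. Then $q'=-q^2+2\mu q+G$, where $G=(\frac14+\kappa^2)(T-t)^{-2}-P_{rr}\ge0$. Hence $\arg q\in(0,\pi)$ satisfies
$$(\arg q)'\le-\im q+2\im\mu=-\tfrac12\lvert\omega\rvert+\frac{\kappa}{T-t},$$
and we integrate.
\end{proof}

\subsection{Sufficient conditions for blowup}

Here we use the linear equations for the stretching factors from \cite{PS}, which we rederive below. An integrating factor replaces the comparison and energy arguments used there.

\begin{lemma}\label{positive}
Let $k>0$ and $m\in\mathbb{R}$. If $f>0$ and $f''\le k^2f-m$ on $[0,\infty)$, with $f(0)=1$, then $k\big(k+f'(0)\big)\ge m$.
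\end{lemma}

\begin{proof}
The function $u=f'+kf-m/k$ satisfies $u'\le ku$, so $f'<u+m/k\le u(0)e^{kt}+m/k$. If $u(0)$ were negative, $f'$ would tend to $-\infty$ and $f$ could not stay positive.
\end{proof}

\noindent
\textbf{Proof of Theorem \ref{sufficient}.}
Suppose the solution is global. The data are invariant under $z\mapsto-z$ if $b_0$ is even, and under $(\theta,z)\mapsto(-\theta,-z)$ if $b_0$ is odd. By uniqueness $c$ remains odd, so the plane $z=0$ is invariant under the flow.

In the first case, let $\alpha(t,r)$ be the radius of a particle that starts in this plane at radius $r$. Since $P$ is independent of $\theta$, the particle keeps its angular momentum $rb_0(r,0)$, so
$$\alpha_{tt}=\frac{r^2b_0(r,0)^2}{\alpha^3}-P_r(t,\alpha,0).$$
We differentiate at $r=1$, where $\alpha=1$. The function $f=\alpha_r(t,1)$ satisfies $f(0)=1$ and $f'=a_rf$, hence is positive, and
$$f''=-m-(P_{rr}+3\mathfrak b^2)f\le k^2f-m .$$
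This contradicts Lemma \ref{positive}.

In the second case, a particle that starts at radius $r_0$ and height $z$ stays at radius $r_0$, and its height satisfies $\gamma_{tt}=-P_z(t,r_0,\gamma)$. The function $f=\gamma_z(t,0)$ satisfies $f(0)=1$ and $f'=c_zf$, hence is positive, and $f''=-P_{zz}f\le k^2f$. This contradicts Lemma \ref{positive} with $m=0$.\hfill$\square$

\section{Outlook}\label{outlook}

The identity \eqref{angle} uses only that the forcing in the complex Riccati equation is real. It is therefore available wherever an Ermakov-Pinney equation governs the stretching, as in the one-dimensional vorticity model studied by Bauer-Kolev-Preston~\cite{BKP}. Away from the axis the horizontal part of $\nabla U$ need not be complex linear, and the argument does not apply. Finally, the examples \eqref{example} ignore the boundary condition, and we do not know whether the nonlocal equation for the pressure on $M$ forces a constant larger than $\frac14$.

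\makeatletter \renewcommand{\@biblabel}[1]{\hfill#1.}\makeatother
\end{document}
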